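\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\operatorname{wt}}

\title{Discrepancy for Random Linear Codes\\ from a Single Moment Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doron, Leonov, Mosheiff, Navas, Resch and Ribeiro proved two discrepancy
theorems for random linear codes above capacity: one for all translates of a
test function, and one for large families of Fourier-concentrated tests.
We give a short, self-contained proof of both, over every finite field and
with smaller failure probabilities. We delete the large Fourier coefficients
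of the test and bound one high moment. Each term of that moment is controlled
by one application of Cauchy--Schwarz, together with the fact that row rank
equals column rank.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $1\le k\le n$. Throughout, $G$ is a uniformly
random matrix in $\F_q^{n\times k}$, and $C=\{Gv:v\in\F_q^k\}$ is the
\emph{random linear code} of rate $R=k/n$. We write
$\chi_y(x)=\psi(\langle x,y\rangle)$, where $\psi$ is a fixed nontrivial
additive character of $\F_q$. For $f:\F_q^n\to\R$ put
$\widehat f(y)=\E_x f(x)\overline{\chi_y(x)}$, so that
\[
 f=\sum_y\widehat f(y)\chi_y,
 \qquad
 \|f\|_2^2:=\E_x f(x)^2=\sum_y|\widehat f(y)|^2 .
\]
Call $f$ \emph{normalized} if $f\ge0$ and $\E_x f(x)=1$. Call it
\emph{$\alpha$-Fourier-concentrated} if $|\widehat f(y)|\le\alpha^{\wt(y)}$
for all $y$, where $\wt$ is Hamming weight. The \emph{relative deviation} and
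the \emph{translates} of a normalized $f$ are
\[
 \delta_{C,f}=\E_{x\in C}f(x)-1,
 \qquad
 f_z(x)=f(x+z).
\]

The following are the two main theorems of Doron et al.~\cite{DLMNRR}, with
their original constants.

\begin{thmA}[{\cite[Theorem 2.4]{DLMNRR}}]
Let $f$ be normalized with $\|f\|_\infty=q^{\beta n}$. Let $R=\beta+\eta$,
where $\eta>0$ and $\eta n\ge240\log_q n$. Then
$\max_z|\delta_{C,f_z}|\le q^{-\eta n/12}$, except with probability at most
\[
 4q^{1-\eta n/3}+\frac{q^{k-n+1}}{(q-1)^2}+q^{2n-\eta^2n^2/1440}.
\]
\end{thmA}

\begin{thmB}[{\cite[Theorem 2.5]{DLMNRR}}]
Let $0<\alpha<1$, and let $\cF$ be a family of normalized
$\alpha$-Fourier-concentrated functions with
$\max_{f\in\cF}\|f\|_\infty=q^{\beta n}$. Let $R=\beta+\eta$ with $\eta>0$,
and let $d$ be the least nonnegative integer such that
\begin{equation}\label{eq:d}
 1+(q-1)\alpha^{2^d}\le q^{\eta/100}.
\end{equation}
Let $t>20\log_q n$ be such that
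$\varepsilon:=2^{-d}\min\{R-\eta/50,\,2\eta\}-2t/n$ is positive. Then, for
sufficiently large $n$, we have
$\max_{f\in\cF}|\delta_{C,f}|\le q^{-\varepsilon n}$, except with probability
at most
\[
 n(Rn+1)\,q^{-\eta n/100}+|\cF|\,d\,q^{n-t^2/10}.
\]
\end{thmB}

\noindent
(In \cite{DLMNRR}, $d$ is defined by the closed formula obtained by solving
\eqref{eq:d}.)

\paragraph{Previous proofs.}
The proof in \cite{DLMNRR} exposes the generators of $C$ one at a time and
maintains a smoothness invariant for every intermediate code. It bounds the
variance of each step by the deviation of a self-convolution of $f$. It then
sorts the steps into three types, takes a union bound over patterns of bad
steps, and eliminates the worst type by choosing a translate backwards in
time. For Theorem~B, this procedure is repeated down a tower of $d$ iterated
self-convolutions.

When $f$ is a multiple of an indicator function, Theorem~A is a statement
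about two-sided linear hashing, a problem studied earlier by Dhar and
Dvir~\cite{DD}. Lund~\cite{Lund} recently subsumed this case with better
parameters, using Furstenberg-set estimates of Dhar--Dvir and Kumar--Mon as
inputs. As he notes, his results do not subsume the weighted case of
Theorem~A, or Theorem~B. We know of no proof of Theorem~B other than the
original one.

\paragraph{What is new.}
We deduce both theorems from the following tail bound.

\begin{theorem}\label{thm:tail}
Let $f$ be normalized, and let $\tau>0$ satisfy
\begin{equation}\label{eq:hyp}
 \|f-1\|_\infty\le q^k\tau
 \qquad\text{and}\qquad
 \|f-1\|_2^2\le q^k\tau^2 .
\end{equation}
Let $L=\{y\ne0:|\widehat f(y)|>\tau\}$. Then for every real $t>0$,
\[
 \Pr\bigl[\,C^\perp\cap L=\emptyset\ \text{ and }\
 |\delta_{C,f}|>q^{t+3}\tau\,\bigr]\le q^{-t^2}.
\]
\end{theorem}

The proof, in Section~\ref{sec:tail}, uses only linear algebra, Parseval's
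identity, Cauchy--Schwarz and Markov's inequality. It has no intermediate
codes, no convolutions and no induction. The main new step is
Lemma~\ref{lem:rank}.

Section~\ref{sec:AB} obtains Theorems A and B by choosing $\tau$. Whenever
their stated failure bounds are below $1$, we get the smaller bounds
\[
 q^{-\eta n/3}+q^{n-\eta^2n^2/36}
 \qquad\text{and}\qquad
 q^{-\eta n/100}+\min\{d,1\}\,|\cF|\,q^{-t^2},
\]
respectively, with no assumption that $n$ is large.
Section~\ref{sec:extra}, which is not needed for these proofs, sharpens the
deviation bounds and shows that the exponent $t^2$ in Theorem~\ref{thm:tail}
is asymptotically optimal. Like Theorem~A, our bound for translates needs
$\eta n$ to be at least of order $\sqrt n$. It does not reach the logarithmic
gaps that \cite{DD,Lund} handle for indicator functions.

\paragraph{Sources of the ideas.}
The plan of combining one event common to all tests with a
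$q^{-\Omega(t^2)}$ bound for each test is from \cite{DLMNRR}. So is the use of
a first-moment bound on dual weights for Theorem~B. Sorting tuples of
codewords by rank is classical (cf.~\cite{ZP}). Pathegama and Barg~\cite{PB}
use the same count as our Lemma~\ref{lem:moment} to bound \emph{uncentered}
moments; see also \cite{YL}. Centered moments of the weight distribution were
studied in \cite{LM,Sam}. Lemma~\ref{lem:rank}, which holds for every system
of linear forms, is related to the Cauchy--Schwarz argument for MDS codes in
\cite{BDIR}. Separating the large Fourier coefficients is a standard device in
additive combinatorics \cite{TV}.

\section{Proof of the tail bound}\label{sec:tail}

We use one property of $G$: it maps linearly independent vectors to
independent uniform vectors of $\F_q^n$.

\begin{lemma}\label{lem:rank}
Let $\theta>0$, and suppose that $g:\F_q^n\to\R$ satisfies
\begin{equation}\label{eq:g}
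 \|g\|_\infty\le1,\qquad \|g\|_2^2\le\theta,\qquad
 \max_y|\widehat g(y)|\le\theta .
\end{equation}
If $v_1,\dots,v_p\in\F_q^k$ span a space of dimension $r$, then
\[
 \Bigl|\E_G\prod_{i=1}^p g(Gv_i)\Bigr|\le\theta^{\,r}.
\]
\end{lemma}

\begin{proof}
Reorder so that $v_1,\dots,v_r$ are linearly independent, and write
$v_j=\sum_{i\le r}A_{ji}v_i$ for $r<j\le p$. Let $s$ be the rank of the
$(p-r)\times r$ matrix $A$. The vectors $x_i=Gv_i$, $i\le r$, are independent
and uniform. So we must bound $|\E_x\Phi(x)\Psi(x)|$, where
$x=(x_1,\dots,x_r)$ is uniform in $(\F_q^n)^r$ and
\[
 \Phi(x)=\prod_{i\le r}g(x_i),
 \qquad
 \Psi(x)=\prod_{j>r}g\Bigl(\sum_{i\le r}A_{ji}x_i\Bigr).
\]
(Empty products equal $1$, and an empty matrix has rank $0$.)

\emph{The matrix $A$ has $s$ independent rows.} The corresponding $s$ factors
of $\Psi$ have independent uniform arguments. The other factors are at most
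$1$ in absolute value. Hence
\[
 \|\Psi\|_2^2\le\|g\|_2^{2s}\le\theta^{s}.
\]

\emph{The matrix $A$ has $s$ columns that span all its columns.} Let $I$ be
their index set. Expanding each factor of $\Psi$ in characters shows that
$\widehat\Psi$ is supported on the set $Y$ of tuples $y=(y_1,\dots,y_r)$ of
the form
\[
 y_i=\sum_{j>r}A_{ji}\,\xi_j,
 \qquad \xi_{r+1},\dots,\xi_p\in\F_q^n .
\]
Every linear relation among the columns of $A$ also holds among these $y_i$.
So each $y\in Y$ is determined by $(y_i)_{i\in I}$. Bounding
$|\widehat g(y_i)|$ by $\theta$ for the $r-s$ indices $i\notin I$, we get
\[
 \sum_{y\in Y}|\widehat\Phi(y)|^2
 =\sum_{y\in Y}\prod_{i\le r}|\widehat g(y_i)|^2
 \le\theta^{2(r-s)}\Bigl(\sum_{u\in\F_q^n}|\widehat g(u)|^2\Bigr)^{s}
 \le\theta^{2r-s}.
\]

By Parseval and Cauchy--Schwarz,
\[
 |\E_x\Phi(x)\Psi(x)|^2
 =\Bigl|\sum_{y\in Y}\widehat\Phi(y)\overline{\widehat\Psi(y)}\Bigr|^2
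 \le\theta^{2r-s}\cdot\theta^{s}=\theta^{2r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moment}
Let $g:\F_q^n\to\R$ satisfy \eqref{eq:g} with $\theta=q^{-k}$, and let
$S=\sum_{v\in\F_q^k}g(Gv)$. Then $\Pr[\,|S|>2q^m\,]\le q^{-m^2}$ for every
integer $m\ge1$.
\end{lemma}

\begin{proof}
The number of $2m$-tuples of vectors in $\F_q^k$ that have rank $r$ is at most
$\binom{2m}{r}q^{kr}q^{r(2m-r)}$. Indeed, we may choose the positions of a
basis, then the basis vectors, then the coefficients of the other vectors. By
Lemma~\ref{lem:rank}, each such tuple contributes at most $q^{-kr}$ to the
expansion of $\E S^{2m}$. Therefore
\[
 \E S^{2m}\le\sum_{r=0}^{2m}\binom{2m}{r}q^{r(2m-r)}\le4^mq^{m^2}.
\]
Markov's inequality gives
$\Pr[\,|S|>2q^m\,]\le4^mq^{m^2}/(2q^m)^{2m}=q^{-m^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Delete the mean and the large Fourier coefficients of $f$:
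\[
 h=f-1-\sum_{y\in L}\widehat f(y)\chi_y .
\]
The function $h$ does not depend on $G$. It is real, because
$\widehat f(-y)=\overline{\widehat f(y)}$ and hence $L=-L$. By construction
$\max_y|\widehat h(y)|\le\tau$, and by Parseval
$\|h\|_2^2\le\|f-1\|_2^2\le q^k\tau^2$. Since
$|\widehat f(y)|\le|\widehat f(y)|^2/\tau$ on $L$, we also have
\[
 \|h\|_\infty\le\|f-1\|_\infty+\frac{\|f-1\|_2^2}{\tau}\le2q^k\tau .
\]
Thus $g=h/(2q^k\tau)$ satisfies \eqref{eq:g} with $\theta=q^{-k}$.

If $C^\perp\cap L=\emptyset$, then each $\chi_y$ with $y\in L$ has mean zero
on $C$. Also, for uniform $v$, the vector $Gv$ is uniform on $C$, whatever the
rank of $G$. So in this case
\[
 \delta_{C,f}=\E_{x\in C}h(x)=q^{-k}\sum_{v\in\F_q^k}h(Gv)=2\tau S .
\]
Apply Lemma~\ref{lem:moment} with $m=\lceil t\rceil$, and note that
$4q^m\le q^{t+3}$.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:AB}

Put $\lambda=\eta n$, so that $\beta n=k-\lambda$. We use two observations.
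\begin{itemize}
\item[(i)] Each $y\ne0$ lies in $C^\perp$ with probability $q^{-k}$, because
$y^\top G$ is uniform in $\F_q^k$.
\item[(ii)] Let $f$ be normalized with $\|f\|_\infty\le q^{k-\lambda}$. Then
$\|f-1\|_\infty\le\|f\|_\infty$ and $\|f-1\|_2^2\le\E f^2\le\|f\|_\infty$. So
the first condition in \eqref{eq:hyp} holds if $\tau\ge q^{-\lambda}$, and
both hold if $\tau\ge q^{-\lambda/2}$.
\end{itemize}

\begin{proof}[Proof of Theorem A]
Let $\tau\ge q^{-\lambda/2}$ and $t>0$. Since
$|\widehat{f_z}|=|\widehat f|$, all $q^n$ translates have the same set $L$.
Parseval gives $|L|\le q^{k-\lambda}\tau^{-2}$, so by (i), $C^\perp$ meets $L$
with probability at most $q^{-\lambda}\tau^{-2}$. By (ii),
Theorem~\ref{thm:tail} applies to each translate, and a union bound gives
\begin{equation}\label{eq:translates}
 \Pr\Bigl[\max_z|\delta_{C,f_z}|>q^{t+3}\tau\Bigr]
 \le q^{-\lambda}\tau^{-2}+q^{n-t^2}.
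\end{equation}
We may assume $\lambda\ge36$, since otherwise $q^{2n-\lambda^2/1440}>1$ and
there is nothing to prove. Take $\tau=q^{-\lambda/3}$ and $t=\lambda/6$. Then
$q^{t+3}\tau=q^{3-\lambda/6}\le q^{-\lambda/12}$. The right side of
\eqref{eq:translates} is $q^{-\lambda/3}+q^{n-\lambda^2/36}$, which is less
than the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $D=2^d$ and define $\tau>0$ by
\[
 \tau^D=\max\{q^{-k+\lambda/50},\,q^{-2\lambda}\},
 \qquad\text{so that}\qquad
 q^{-\varepsilon n}=q^{2t}\tau .
\]
By \eqref{eq:d},
\begin{equation}\label{eq:sum}
 \sum_{y\in\F_q^n}\alpha^{D\wt(y)}=\bigl(1+(q-1)\alpha^D\bigr)^n
 \le q^{\lambda/100}\le q^{-\lambda/100}\,q^k\tau^D .
\end{equation}
By (i) and Markov's inequality, the event
\[
 \mathcal E:\qquad
 \sum_{y\in C^\perp\setminus\{0\}}\alpha^{D\wt(y)}\le\tau^D
\]
fails with probability at most $q^{-\lambda/100}$.

If $d=0$, then on $\mathcal E$ every $f\in\cF$ satisfies
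$|\delta_{C,f}|=\bigl|\sum_{y\in C^\perp\setminus\{0\}}\widehat f(y)\bigr|
\le\tau$, and we are done.

Let $d\ge1$. On $\mathcal E$ we have $|\widehat f(y)|\le\alpha^{\wt(y)}\le\tau$
for every nonzero $y\in C^\perp$. That is, $C^\perp\cap L=\emptyset$ for every
$f\in\cF$. Next we check \eqref{eq:hyp}. If $d\ge2$, then
$\tau\ge q^{-\lambda/2}$, and (ii) gives both conditions. If $d=1$, then
$\tau\ge q^{-\lambda}$, so (ii) gives the first condition, and \eqref{eq:sum}
gives the second:
\[
 \|f-1\|_2^2\le\sum_y\alpha^{2\wt(y)}\le q^k\tau^2 .
\]
We may assume $t\ge3$, since otherwise $q^{n-t^2/10}>1$ and there is nothing
to prove. Then $q^{t+3}\tau\le q^{2t}\tau$, so Theorem~\ref{thm:tail} and a
union bound give
\[
 \Pr\Bigl[\max_{f\in\cF}|\delta_{C,f}|>q^{-\varepsilon n}\Bigr]
 \le q^{-\lambda/100}+|\cF|\,q^{-t^2}.
\]
This is at most the stated bound.
\end{proof}

\section{Complements}\label{sec:extra}

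\paragraph{Square-root cancellation.}
Above, $\tau$ was chosen to reproduce the constants of \cite{DLMNRR}. Other
choices give more. In \eqref{eq:translates}, take
$\tau=q^{-\lambda/2+\sqrt n}$ and $t=\sqrt{2n}$. This shows that
\[
 \max_z|\delta_{C,f_z}|\le q^{-\eta n/2+3\sqrt n+3}
\]
except with probability at most $q^{-2\sqrt n}+q^{-n}$. For
Fourier-concentrated families we get the following, where $h_q$ is the $q$-ary
entropy function.

\begin{corollary}
Fix $q$, $0<\alpha<1$ and $0<\eta<R<1$. Let $\rho\in(0,1-1/q)$ satisfy
$h_q(\rho)=R$. Let $\cF$ consist of $q^{o(n^2)}$ normalized
$\alpha$-Fourier-concentrated functions with $\|f\|_\infty\le q^{(R-\eta)n}$.
Then with probability $1-o(1)$,
\[
 \max_{f\in\cF}|\delta_{C,f}|\le q^{o(n)}\max\{q^{-\eta n/2},\,\alpha^{\rho n}\}.
\]
\end{corollary}

\begin{proof}
For large $n$, define $\rho_n<\rho$ by $h_q(\rho_n)=R-n^{-1/2}$, so that
$\rho_n\to\rho$. Take $\tau=\max\{q^{-\eta n/2},\alpha^{\rho_nn}\}$. For every
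$f\in\cF$, the set $L$ lies in the Hamming ball of radius $\rho_nn$ about $0$.
This ball has at most $q^{h_q(\rho_n)n}=q^{k-\sqrt n}$ points. By (i), it
contains a nonzero point of $C^\perp$ with probability at most $q^{-\sqrt n}$.
By (ii), Theorem~\ref{thm:tail} applies. Take
$t=\sqrt{n+\log_q|\cF|}=o(n)$ and a union bound over $\cF$.
\end{proof}

For fixed $q$, $\alpha$ and $R$, and all sufficiently small $\eta$, the
deviation exponent is therefore $\eta/2-o(1)$. Theorem~B gives only
$O(\eta/\log(1/\eta))$ in this regime, because $2^d$ has order $\log(1/\eta)$.

\paragraph{The tail exponent is optimal.}
Let $f$ be $q^k$ times the indicator of $\{x:x_1=\dots=x_k=0\}$, and let
$\tau=1$. Then \eqref{eq:hyp} holds and $L=\emptyset$. Moreover
$\delta_{C,f}=|\ker G'|-1$, where $G'$ is the top $k\times k$ block of $G$.
Let $1\le m\le k$. Given the first $k-m$ columns of $G'$, fix a subspace of
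dimension $k-m$ that contains them. The other $m$ columns all lie in this
subspace with probability $q^{-m^2}$. Hence
\[
 \Pr[\,\delta_{C,f}\ge q^m-1\,]\ge q^{-m^2}.
\]
Taking $t=m-4$ with $m$ large shows that the bound $q^{-t^2}$ in
Theorem~\ref{thm:tail} cannot be replaced by $q^{-ct^2}$ for any constant
$c>1$.

\begin{thebibliography}{10}

\bibitem{BDIR}
F.~Benhamouda, A.~Degwekar, Y.~Ishai and T.~Rabin.
On the local leakage resilience of linear secret sharing schemes.
\emph{Journal of Cryptology} 34 (2021).

\bibitem{DD}
M.~Dhar and Z.~Dvir.
Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds.
In \emph{Proc.\ FOCS}, 2022.

\bibitem{DLMNRR}
D.~Doron, T.~Leonov, J.~Mosheiff, H.~Navas, N.~Resch and J.~Ribeiro.
Discrepancy for random linear codes.
arXiv:2606.24471, 2026.

\bibitem{LM}
N.~Linial and J.~Mosheiff.
On the weight distribution of random binary linear codes.
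\emph{Random Structures \& Algorithms} 56 (2020).

\bibitem{Lund}
B.~Lund.
Two-sided linear hashing and quadratic density bounds for smooth lattice
coverings.
arXiv:2609.20351, 2026.

\bibitem{PB}
M.~Pathegama and A.~Barg.
R\'enyi divergence guarantees for hashing with linear codes.
arXiv:2405.04406, 2024.

\bibitem{Sam}
A.~Samorodnitsky.
Weight distribution of random linear codes and Krawchouk polynomials.
arXiv:2205.02051, 2022.

\bibitem{TV}
T.~Tao and V.~Vu.
\emph{Additive Combinatorics}.
Cambridge University Press, 2006.

\bibitem{YL}
H.~Yan and C.~Ling.
Smoothing linear codes by R\'enyi divergence and applications to security
reduction.
arXiv:2405.10124, 2024.

\bibitem{ZP}
V.~V.~Zyablov and M.~S.~Pinsker.
List concatenated decoding.
\emph{Problemy Peredachi Informatsii} 17 (1981).

\end{thebibliography}

\end{document}
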